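# A 290-theorem for every modulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeBenedetto and Rouse proved that a positive-definite integer-valued quadratic form represents all positive integers coprime to 3 if it represents those up to 290. Bordignon and Cherubini treated the primes larger than 3, in some cases under GRH. We prove unconditionally that, for every q ≥ 2, it suffices to test the integers coprime to q up to Cω(q)²⁰. Here ω(q) is the number of distinct prime factors of q and C is absolute. The exponent cannot be lowered below 2. For arithmetic progressions modulo m, we show that the largest integer that must be tested is exp(λ(m)^{1+o(1)}), where λ is Carmichael's function. This answers in the negative Bordignon and Cherubini's question whether it is O(m).

## 1. Introduction

Throughout, a *form* is a positive-definite integer-valued quadratic form in any number of variables. A form *misses* n if it does not represent n.

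Let S be a set of positive integers. The *truant* of a form is the least element of S that it misses. An integer is *critical* for S if it is the truant of some form. Write 𝒞(S) for the set of critical integers.

A form representing 𝒞(S) has no truant, so it represents all of S. Conversely, if Q has truant t, then the orthogonal sum of Q and the diagonal form ⟨t+1, t+1, t+1, t+1, t+2, …, 2t+1⟩ represents all of S except t. So 𝒞(S) is the unique minimal test set for S (see [KLO]). It is finite by a theorem of Bhargava (see [KKO]).

### Previous results

Let T_q be the set of positive integers coprime to q.

- Bhargava and Hanke [BH] determined 𝒞(T₁). Its maximum is 290.
- Rouse [R1] determined 𝒞(T₂) under GRH. Its maximum is 451.
- DeBenedetto and Rouse [DR] determined 𝒞(T₃). Its maximum is 290.
- Bordignon and Cherubini [BC] determined 𝒞(T_p) for all primes p ≥ 5, under GRH when p = 5, 23, 29, 31.

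These lists are minimal, so what can be improved is the range of moduli. For composite q, [BC] records the inclusion 𝒞(T_q) ⊇ ⋂_{p|q} 𝒞(T_p).

For a residue class S modulo m, Question 1.10 of [BC] asks whether max 𝒞(S) = O(m). Section 12 there also suggests that |𝒞(S)| may be bounded. I know of no earlier bound that is uniform in q or in m. In a different direction, [KMVY] gives explicit test sets for universality over real quadratic fields.

### New results

Let G(k) be the supremum of max 𝒞(T_q) over all q with ω(q) ≤ k.

**Theorem 1.** For every ε > 0 and all k ≥ 1,
$$k^{2-\varepsilon}\ll_\varepsilon G(k)\ll_\varepsilon k^{58/3+\varepsilon}.$$
In particular, there is an absolute constant C with the following property. For every q ≥ 2, a form representing all positive integers n ≤ Cω(q)²⁰ coprime to q represents all positive integers coprime to q.

Whether t is critical for S depends only on S ∩ [1,t]. Hence the prime factors of q exceeding Cω(q)²⁰ can be deleted without changing 𝒞(T_q). This extends the observation in [BC] that 𝒞(T_p) = 𝒞(T₁) for large primes p.

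The set T₃ is also a union of residue classes, and our second theorem treats all such sets. Let λ(m) be the exponent of (ℤ/mℤ)^×. Let rad(t) be the product of the primes dividing t.

**Theorem 2.** For m ≥ 2, let H(m) be the largest integer that is critical for some union of residue classes modulo m.

(a) There is an absolute constant A such that every such critical integer t satisfies t ≤ m^{Aλ(m)} and rad(t) ≤ m^A.

(b) For every ε > 0 and all sufficiently large m, some reduced residue class modulo m has a critical integer larger than exp(λ(m)^{1−ε}). Moreover,
$$H(m)=\exp\big(\lambda(m)^{1+o(1)}\big)\qquad(m\to\infty).$$

(c) The class −1 modulo m has at least m−1 critical integers.

So both suggestions of [BC] fail, and H(m) = exp(m^{1+o(1)}) for prime powers m. For example, 7·4²⁶ > 3·10¹⁶ is critical for the class 22 modulo 81 (§6).

Both theorems are unconditional and use no machine computation. They give bounds rather than lists, and they do not remove GRH from the lists in [R1, BC]. The constants C and A are not computed, and as proved here they depend on Siegel's theorem. I do not determine the true exponent in Theorem 1.

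The upper bounds use the escalation method of Conway, Schneeberger and Bhargava. They also use the device of adjoining one vector to remove all local obstructions, as in [KMVY]. The lower bounds build on Watson's example x²+y²+7z²+7w², recalled in [R2]. The use of quaternions in §5 goes back to Venkov and Linnik.

## 2. Notation and quoted results

We identify a form with a lattice M carrying a quadratic map Q, and call Q(x) the norm of x. Put B(x,y) = Q(x+y)−Q(x)−Q(y). The determinant D = det M is that of the Gram matrix of B. It is a positive integer, and it is even in odd rank.

A sublattice M ⊂ L is *saturated* if M = L ∩ ℚM. For nonzero x ∈ L we have
$$\det(M+\mathbb Zx)\le 2Q(x)\det M. \tag{1}$$
If adjoining x does not increase the rank, it does not increase the determinant.

Write M_p = M⊗ℤ_p. An integer is *locally represented* if every M_p represents it. A prime p is *anisotropic* if M⊗ℚ_p is anisotropic. In rank at least 3, such primes divide 2D.

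We use the following standard facts [OM, §63].

- Every element of 1+4pℤ_p is the square of a unit.
- A nondegenerate quadratic space over ℚ_p represents all of ℚ_p^× if it is isotropic or has dimension at least 4.
- An anisotropic ternary space over ℚ_p misses exactly one square class.

Suppose that M has determinant D, and that n is locally represented but missed by M. The following bounds are known.

**(F3)** If M has rank 3 and n is squarefree, then n ≪ D³³⁷ [Du, Theorem 1].

**(F4)** If M has rank 4 and every M_p represents n primitively, then n ≪ D⁶ [R2, Theorem 1]. For an imprimitive form, first divide by its content.

**(F5)** If M has rank 5, then n ≪ D⁶ ([Wat]; see the introduction of [R2]).

For Theorem 1 we need sharper estimates, taken from Waibel [Wai, §§1–2]. Let M be primitive, of rank r ∈ {3,4,5} and level N, so that N ≤ 2D. Let θ_M, θ_gen and θ_spn be the theta series of M, its genus and its spinor genus. Put
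$$f=\sum a(n)e^{2\pi inz}=\begin{cases}\theta_M-\theta_{\rm spn},& r=3,\\ \theta_M-\theta_{\rm gen},& r=4,5,\end{cases}\qquad \|f\|^2=\int_{\Gamma_0(N)\backslash\mathbb H}|f|^2y^{r/2-2}\,dx\,dy.$$

**(W1)** For r = 3, 4, 5 respectively,
$$\|f\|^2\ll_\varepsilon N^{1+\varepsilon}D^{-1/3},\qquad N^{1+\varepsilon},\qquad N^{3/2+\varepsilon}.$$
This follows from [Wai, Theorem 1] and the inequality F(Q,s) ≥ N/2 stated there.

**(W2)** If r = 4 or 5, then
$$a(n)\ll_\varepsilon\|f\|\,n^{r/4-1/2}\big(1+n^{1/4}\gcd(n,N)^{1/4}N^{-1/2}\big)(nN)^\varepsilon.$$
If r = 3 and n > N is squarefree, then θ_spn and θ_gen have the same n-th coefficient, and
$$a(n)\ll_\varepsilon\|f\|\,n^{1/4}\big(1+n^{3/14}N^{-1/7}+n^{3/16}N^{-1/16}\big)(nN)^\varepsilon.$$

**(W3)** For x²+2y²+p(z²+w²), with p an odd prime, ‖f‖² ≪_ε p^ε. This is [Wai, Theorem 2], with N = 8p and F(Q,2) ≥ p².

Finally, put K = ω(q)+2. Iwaniec [I1] proved that, for an absolute constant c, every interval of length c(K log K)² contains an integer coprime to q. Apply this to the part of q coprime to a modulus W, after multiplying by the inverse of W. This gives:

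**(J)** If gcd(a,W,q) = 1, then T_q contains an integer n ≡ a (mod W) with n ≪ W(K log K)².

## 3. Squarefree exceptions

Let M have rank r ≥ 3, and let p be odd. Over ℤ_p write Q = Q₀+pQ₁+p²Q₂ in separate variables, with Q₀ and Q₁ unimodular. Call p *bad* for M if Q₀ has no nontrivial zero modulo p. We need three properties.

**(B1)** If p is not bad, then M_p contains a plane with form xy, and so represents all of ℤ_p. In this case p is not bad for any lattice containing M.

**(B2)** If p is bad, then Q₀ has rank at most 2, so p^{r−2} divides D.

**(B3)** If p is bad and r = 3, then M misses an entire residue class modulo p².

Property (B3) is clear if Q₀ has rank at most 1. If Q₀ has rank 2, then p | Q(x) forces Q(x) ≡ pQ₁(x) (mod p²), and Q₁ has rank at most 1.

Let ρ(n) be the n-th coefficient of θ_gen.

**Lemma 3.** Let 3 ≤ r ≤ 5, and let n be squarefree and locally represented. Let g be the product of the bad primes dividing n. Then
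$$\rho(n)\gg_\varepsilon n^{r/2-1}D^{-1/2}g^{-1}(nD)^{-\varepsilon}.$$

*Proof.* Siegel's formula gives ρ(n) ≍ n^{r/2−1}D^{−1/2}∏β_p, where the β_p are the local densities.

For p ∤ 2nD we have β_p = 1+O(p^{−2}) if r ≥ 4. If r = 3, then β_p = 1+χ(p)/p, where χ is the quadratic character of ℚ(√(−2nD)). The product over these primes is ≫ (nD)^{−ε}, using Siegel's bound for L(1,χ) when r = 3.

At p = 2, a solution of Q(x) = n has B(x,x) = 2n ≢ 0 (mod 8). The gradient is therefore nonzero modulo 8, and Hensel's lemma gives β₂ ≥ 2^{−5(r−1)}.

Let p be odd. Suppose a nondegenerate form in j variables over 𝔽_p takes a given value at a nonzero vector. By the usual point counts, it does so at no fewer than p^{j−1}(1−1/p) nonzero vectors. Hence β_p ≥ 1−1/p whenever Q₀ ≡ n (mod p) has a nonzero solution.

If there is no such solution, then p | g, and in every representation of n the variables of Q₀ are divisible by p. Substituting for these variables gives
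$$\beta_p(Q,n)=p^{1-\operatorname{rank}Q_0}\,\beta_p(pQ_0+Q_1+pQ_2,\;n/p)\ge p^{-1}(1-1/p),$$
since n/p is a unit. Multiplying the local bounds proves the lemma. ∎

**Proposition 4.** In the situation of Lemma 3, suppose that M is primitive and misses n. Then
$$n\ll_\varepsilon\begin{cases}D^{58/3+\varepsilon},& r=3\text{ and }g=1,\\ D^{3+\varepsilon}g^4,& r=4,\\ D^{2+\varepsilon}g^2,& r=5.\end{cases}$$

*Proof.* We may assume n > N, and n > N³ if r = 3. Since n is missed, ρ(n) = |a(n)|.

Up to a factor O_ε((nD)^ε), (W1) and (W2) bound |a(n)| by
$$D^{4/21}n^{13/28},\qquad D^{1/4}n^{3/4},\qquad D^{1/2}n$$
for r = 3, 4, 5 respectively. Comparison with Lemma 3 gives, up to such a factor,
$$n^{1/28}\ll D^{29/42},\qquad n^{1/4}\ll D^{3/4}g,\qquad n^{1/2}\ll Dg.$$
Since g ≤ D, the result follows. ∎

## 4. Proof of Theorem 1

### The upper bound

Put K = ω(q)+2. Write U ≼ V if U ≪_ε K^εV for every ε > 0.

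Let L have truant t for T_q. We must show that t ≼ K^{58/3}. The integer t is squarefree, because its squarefree part lies in T_q and is also missed. Whenever we construct an element n ≼ K⁵ of T_q, we may assume that n < t, so that L represents n.

**Step 1: a sublattice of small determinant.** Let X = c₀K log³K, where c₀ is a sufficiently large absolute constant. We may assume t > X. Then L represents 1, and it represents at least π(X)−K ≫ X/log X integers up to X.

Let r be the dimension of the span of the vectors of norm at most X.

Suppose r ≤ 3. Let M₀ be the intersection of L with this span, and put D₀ = det M₀. Its covering radius is O(√X), so it has O(X^{r/2}D₀^{−1/2}) vectors of norm at most X. Therefore
$$D_0\ll X^{r-2}\log^2X.$$
This excludes r = 1.

If r = 2, then D₀ ≪ log²X. By the Siegel–Walfisz theorem there are ≫ X/log³X primes p ≤ X with p ≡ −1 (mod 4D₀). The discriminant −D₀ is a nonresidue modulo each of them, so M₀ misses them all, and hence so does L. For large c₀ there are more than K such primes, so one lies in T_q. This is a contradiction.

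If r ≥ 4, let M₀ instead be generated by four independent vectors of norm at most X, one of which has norm 1.

Thus M₀ represents 1, and one of the following holds. Here R is the product of the bad primes of M₀, bounded using (B2).

- M₀ is saturated of rank 3, with det M₀ ≼ K and R ≼ K.
- M₀ has rank 4, with det M₀ ≼ K³ and R ≼ K^{3/2}.

**Step 2: removing the local obstructions.** By (J), there is t′ ∈ T_q with
$$t'\equiv t \pmod{16R^2},\qquad t'\preccurlyeq R^2K^2.$$
Choose x ∈ L of norm t′, and put M = M₀+ℤx.

Since t is squarefree, t′/t is a unit square at every prime dividing 2R. At all other primes (B1) applies. So M locally represents t. It is also primitive and misses t. The product g of its bad primes dividing t is a divisor of R.

**Step 3: conclusion.** If M has rank at least 4, then (1) and Proposition 4 give the following bounds, in the sense of ≼.

| rank M₀ | rank M | det M | g | t |
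|---|---|---|---|---|
| 4 | 5 | K⁸ | K^{3/2} | K¹⁹ |
| 4 | 4 | K³ | K^{3/2} | K¹⁵ |
| 3 | 4 | K⁵ | K | K¹⁹ |

Otherwise M = M₀ has rank 3. If g = 1, Proposition 4 gives t ≼ K^{58/3}.

If g > 1, choose a prime p | g. Since p | t, we have p ∤ q. By (B3) and (J), M misses some t″ ∈ T_q with t″ ≼ p²K² ≼ K⁴. Choose y ∈ L of norm t″. As M is saturated, M+ℤy has rank 4. It locally represents t and satisfies the bounds in the last row of the table. Hence t ≼ K¹⁹. ∎

### The lower bound

Let p ≡ 7 (mod 8) be a large prime. Choose a prime s ≡ 3 (mod 8) with p/2 < s < p, and put
$$Q=x^2+2y^2+p(z^2+w^2).$$
This form represents 1, p and s². It also represents s, since primes congruent to 3 modulo 8 have the form x²+2y².

It misses ps. Indeed, −2 is a nonresidue modulo p, so Q = ps forces p | x and p | y. As ps < p², this gives x = y = 0 and s = z²+w², which is impossible.

**Claim.** Q misses only O_ε(p^{1+ε}) primes in (p,p²).

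Every such prime n is locally represented. At 2, use that x²+pz² is equivalent to x²−z². At p, use the unimodular form x²+2y². At all other primes Q is unimodular. Lemma 3 therefore gives |a(n)| ≫ np^{−1−ε} for each missed prime n in this range.

A Γ₀(N)-orbit has O(1+Y/N) points with real part in [0,1) and imaginary part greater than 1/Y [I2, Lemma 2.10]. Integrating |f|² over this region gives
$$\sum_{n\ge1}\frac{|a(n)|^2}{4\pi n}e^{-4\pi n/Y}\ll(1+Y/N)\|f\|^2.$$
For p ≤ Y ≤ p², (W3) now yields
$$\sum_{Y<n\le2Y}|a(n)|^2\ll Y^2p^{-1+\varepsilon}.$$
So O(p^{1+3ε}) of the missed primes lie in (Y,2Y]. Summing over dyadic intervals proves the claim.

Let q be the product of all primes below p other than s, together with all missed primes in (p,p²). Then ω(q) ≪ p^{1+ε}.

The elements of T_q below ps are 1, s, s², p and some represented primes. Hence Q has truant ps > p²/2. Given a large k, choose p ≍ k^{1−ε}. Then ω(q) ≤ k, and so G(k) ≫ k^{2−2ε}. ∎

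## 5. Proof of Theorem 2(a)

Truants need no longer be squarefree, and the main task is to control their square factors.

**Lemma 5.** Let M have determinant D. If n ∈ Dℤ_p is represented by M⊗ℚ_p, then it is represented by M_p.

*Proof.* Embed M_p in a maximal ℤ_p-valued lattice M′, with index j. Then j² | D. A maximal lattice represents every element of ℤ_p that its space represents [OM, 91:3]. So n/j² = Q(x) for some x ∈ M′, and jx ∈ M_p has norm n. ∎

**Lemma 6.** Let M have rank 4 and determinant D. If n is locally represented but missed, then n = uw², where u ≪ D⁸ and every prime factor of w is anisotropic.

*Proof.* Let e_p ≥ 0 be least such that M_p primitively represents n/p^{2e_p}. The integer n₁ = n/∏p^{2e_p} is primitively represented by every M_p and is missed by M. By (F4), n₁ ≪ D⁶. It suffices to show that e_p ≤ v_p(D) when M_p is isotropic.

Choose a primitive isotropic x ∈ M_p. There is y ∈ M_p with B(x,y) = p^j and j ≤ v_p(D). For c ∈ p^{j+1}ℤ_p the vectors x+cy are primitive. By Hensel's lemma, their norms cp^j+c²Q(y) cover p^{2j+1}ℤ_p. So either e_p = 0, or 2e_p ≤ v_p(n) ≤ 2j. ∎

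Let P be the set of positive integers in one residue class modulo m ≥ 2.

**Proposition 7.** Let M have rank at most 3 and determinant D, with D = 1 in rank 0. If M misses an element of P, then it misses one of size at most (mD)^{O(1)}, with an absolute implied constant.

*Proof.* Call a number *small* if it is at most (mD)^{O(1)}.

Suppose first that the rank is at most 2. After adding squares of new variables, we may assume it is 2. The Jacobi symbol of −D modulo 4mD−1 is −1. So −D is a nonresidue modulo some prime ℓ dividing 4mD−1. Then M misses every n ≡ ℓ (mod ℓ²), and P contains such an n ≤ mℓ².

Now let the rank be 3, so that D is even. Let t be the least missed element of P.

**Step 1: anisotropic primes.** Suppose that v_p(t) ≥ e := v_p(m) for some anisotropic prime p. Choose c in the square class missed by M⊗ℚ_p, with v_p(c) ∈ {e, e+1}. The congruences n ≡ c (mod p^{e+4}) and n ≡ t (mod m) are compatible. They give a missed element n ≤ mp⁴ of P, which is small since p | D.

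We may therefore assume that
$$v_p(t)<v_p(m)\quad\text{for every anisotropic }p. \tag{2}$$
Put W = 8mD. We may also assume that M represents the least positive residue t₁ of t modulo W.

**Step 2: factoring t.** Write t = t₀w², with t₀ squarefree. Define a divisor w₀ of w, composed of primes p | W, as follows.

- If v_p(w) ≤ v_p(W), put v_p(w₀) = v_p(w).
- Otherwise, let v_p(w₀) be whichever of v_p(W) and v_p(W)+1 has the same parity as v_p(w).

Put b = w/w₀ and n = t₀w₀². Then w₀ | W² and t = nb², so M misses n. For every p | W,
$$v_p(b)\text{ is even},\qquad\text{and}\qquad p\mid b\ \Longrightarrow\ v_p(w_0)\ge v_p(W). \tag{3}$$
By (2) and (3), no anisotropic prime divides b.

**Step 3: n is small.** We first check that n is locally represented. Only primes p | D need attention.

If v_p(t) < v_p(mD), then p ∤ b and t₁/t is a unit square. So M_p represents n. Otherwise M_p is isotropic by (2), and v_p(n) ≥ v_p(D) by (3). So Lemma 5 applies.

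Choose x_p ∈ M_p of norm n, and define a lattice M′ by
$$M'_p=\mathbb Z_p\,w_0^{-1}x_p+w_0M_p.$$
This equals M_p when p ∤ w₀. The lattice M′ is integer-valued, because
$$Q(cw_0^{-1}x_p+w_0y)=c^2t_0+cB(x_p,y)+w_0^2Q(y).$$
It locally represents t₀. Since w₀M ⊂ M′ ⊂ w₀^{−1}M, it has determinant at most w₀⁶D and misses t₀. By (F3), t₀ is small, and hence so is n.

**Step 4: a small element of P.** By Linnik's theorem on the least prime in a progression, there is a small prime ℓ with
$$\ell\equiv b\,p^{-v_p(b)}\pmod{p^{v_p(W)}}\qquad\text{for all }p\mid W.$$
In particular ℓ ∤ W. By (3), ℓb is a square in ℤ_p for every p | W, and nℓ² ≡ t (mod W).

Thus nℓ² is a small element of P. If it is missed, we are done. Otherwise choose x ∈ M with Q(x) = nℓ². Since M misses n, we have x ∉ ℓM.

**Step 5: b is small.** Let 𝒪 be the even Clifford algebra of M. It is an order in a definite quaternion algebra, with reduced norm nrd. We use these standard properties [V, Chapters 5 and 22].

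- The form nrd on 𝒪 has determinant (D/2)² and the same anisotropic primes as M.
- For α ∈ 𝒪 and y ∈ M, the Clifford product αyᾱ lies in M and has norm nrd(α)²Q(y).
- For p ∤ D, we have 𝒪_p ≅ Mat₂(ℤ_p).

Multiplication by the product of an orthogonal basis of M_ℓ identifies M_ℓ with the trace-zero matrices in 𝒪_ℓ. This identification commutes with y ↦ αyᾱ, and it turns Q into a unit multiple of the determinant.

The matrix x has trace zero and is nonzero modulo the odd prime ℓ. So it is nonscalar modulo ℓ and has a cyclic vector. Since ℓ² | det x, after conjugation we have
$$x=\begin{pmatrix}0&1\\ \ell^2c&0\end{pmatrix},\qquad c\in\mathbb Z_\ell.$$
For π = diag(ℓ,1), this gives
$$\pi x\bar\pi=\ell^2\begin{pmatrix}0&1\\ c&0\end{pmatrix}.$$

Let I be the set of α ∈ 𝒪 lying in 𝒪_ℓπ. It has index ℓ² in 𝒪, and αxᾱ ∈ ℓ²M for every α ∈ I. The form nrd/ℓ on I is integer-valued and has determinant (D/2)².

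This form locally represents b. At p | D, use a scalar whose square is ℓb. At every other prime, including ℓ, the form is equivalent to a unit multiple of the determinant on Mat₂(ℤ_p).

However, it misses b. If α ∈ I had nrd(α) = ℓb, then αxᾱ/ℓ² ∈ M would have norm
$$(\ell b)^2\cdot n\ell^2/\ell^4=nb^2=t.$$

No anisotropic prime divides b, so Lemma 6 shows that b is small. Hence t = nb² is small. ∎

**Proof of Theorem 2(a).** An integer critical for a union of classes is critical for its own class P. So let L have truant t for P. Now *small* means at most m^{O(1)}. If t is small there is nothing to prove, so we may assume that L represents each small element of P constructed below.

Start with the zero sublattice. Suppose we have a saturated sublattice of rank at most 3 and small determinant. It misses t, so by Proposition 7 it misses a small element of P. Adjoin a vector of L with that norm, and saturate. The rank increases by one, and the determinant stays small by (1).

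After four steps we have a saturated sublattice M of rank 4 and small determinant D. Let t₁ be the least positive residue of t modulo 8mD, and choose x ∈ L of norm t₁.

The lattice M+ℤx locally represents t. Indeed, if v_p(t) ≥ v_p(D), then Lemma 5 applies to M. Otherwise t₁/t is a unit square at p.

If M+ℤx has rank 5, then t is small by (F5). Otherwise M+ℤx = M. Lemma 6 then gives t = uw², with u small and every prime factor of w dividing 2D. In particular rad(t) ≤ 2Du is small.

Write λ = λ(m), and suppose that v_p(w) ≥ λ+v_p(m) for some p. Then t/p^{2λ} ≡ t (mod m). By minimality of t, the lattice L represents t/p^{2λ}. It then represents t, a contradiction.

Hence w divides m(2D)^λ, and t ≤ um²(2D)^{2λ} ≤ m^{Aλ}. ∎

## 6. Proof of Theorem 2(b) and (c)

Write λ = λ(m), and let τ be the divisor function. Every prime p | m satisfies p−1 | λ, and every prime power dividing m is at most 4λ. Therefore
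$$\omega(m)\le\tau(\lambda),\qquad \log m\le\tau(\lambda)\log(4\lambda). \tag{4}$$
In particular λ → ∞ as m → ∞, and both ω(m) and log m are at most λ^{o(1)}.

We need a small prime of nearly maximal order modulo m.

**Lemma 8.** Fix 0 < δ < 1, and put Z = λ^δ. For all large m, there is a prime p ≡ 3 (mod 4) with Z < p ≤ Z², p ∤ m and ord_m(p) ≥ λ^{1−δ}.

*Proof.* Let 𝒫 be the set of primes p ≡ 3 (mod 4) in (Z,Z²] that do not divide m. By (4) and Mertens' theorem for progressions,
$$\sum_{p\in\mathcal P}\frac1p=\tfrac12\log2+o(1). \tag{5}$$

Let d be a prime power dividing m, and let U be a subgroup of index h in (ℤ/dℤ)^×. Put ν = ⌈1/δ⌉+4, so that Z^ν ≥ dZ³ for large m.

Selberg's sieve [HR, Chapter 3] gives the following bound for Y ≥ dZ³. Each reduced class modulo d contains O(Y/(φ(d) log Z)) integers up to Y with no prime factor at most Z. By dyadic summation, the reciprocals of such integers in (Z^ν, Z^{2ν}] sum to O_δ(1/φ(d)) in each class.

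A product of ν primes of 𝒫 with residues in U is such an integer, and its residue lies in U. Each product arises in at most ν! orders. Hence
$$\Big(\sum_{\substack{p\in\mathcal P\\ p\bmod d\,\in U}}\frac1p\Big)^{\nu}\ll_\delta\frac{|U|}{\varphi(d)}=\frac1h. \tag{6}$$

Let ℓ be a prime with ℓ^e exactly dividing λ, where e ≥ 1. There is a prime power d | m and a character χ modulo d of order ℓ^e. If ℓ^i divides λ/ord_m(p), then p lies in the kernel of χ^{ℓ^{e−i}}, which has index ℓ^i. So (6) gives
$$\sum_{p\in\mathcal P}\frac1p\log\frac{\lambda}{\operatorname{ord}_m(p)}\ll_\delta\sum_{\ell\mid\lambda}\sum_{i\ge1}\frac{\log\ell}{\ell^{i/\nu}}\ll_\delta\omega(\lambda)=o(\log\lambda).$$
Comparison with (5) proves the lemma. ∎

**Proof of (b).** Take p as in Lemma 8, and put
$$F=x^2+y^2+p(z^2+w^2).$$
Since −1 is a nonresidue modulo p, the form F represents pn if and only if it represents n.

Every positive integer is locally represented, and p is the only anisotropic prime:

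- Over ℤ_p, the form x²+y² represents all units, and the values of F are closed under multiplication by p.
- Over ℤ₂, the form x²+y² represents the nonzero elements with odd part 1 modulo 4, and p(z²+w²) represents the others. In particular F is isotropic at 2.
- At all other primes, F is unimodular.

By Lemma 6, every missed integer has the form up^j with u ≪ p¹⁶. So for Y ≥ 3, the form F misses O(p¹⁶ log Y) integers up to Y.

By (4), for large m there is a prime s ≡ 3 (mod 4) with s ≤ Z and s ∤ m. Since s < p, the form F misses s, and hence every sp^j. These numbers occupy ord_m(p) distinct reduced classes modulo m.

The least missed integer in each of these classes is critical for that class. If Y is the largest of these critical integers, then
$$\lambda^{1-\delta}\le\operatorname{ord}_m(p)\ll p^{16}\log Y\le\lambda^{32\delta}\log Y.$$
Taking δ < ε/33 proves the lower bound. By part (a) and (4), log H(m) ≤ Aλ log m ≤ λ^{1+o(1)}. ∎

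**Proof of (c).** For 1 ≤ j ≤ m−1, consider
$$Q=\sum_{1\le i<j}(im-1)x_i^2.$$
It represents im−1 for every i < j. If Q(x) ≡ −1 (mod m), then Σx_i² ≡ 1 (mod m). So either Σx_i² = 1, or Q(x) ≥ (m−1)(m+1) > jm−1. In both cases Q(x) ≠ jm−1. Hence jm−1 is critical. ∎

**An explicit example.** The form x²+y²+z²+49w² misses exactly
$$15,\ 23,\ 31,\ 39,\ 47,\qquad\text{and}\qquad 7\cdot4^j\quad(j\ge0).$$

To see this, note that by the three-square theorem only the integers 4^j(8b+7) need attention. Those below 49 are missed. Those above 49 with j ≤ 1 are represented with w = 1. Scaling then covers all j ≥ 1 with b ≥ 1. Finally, a value divisible by 8 forces all four variables to be even, so every 7·4^j is missed.

Let a ≥ 3. Since 4 has order 3^{a−1} modulo 3^a, the numbers 7·4^j with 0 ≤ j < 3^{a−1} lie in distinct classes modulo 3^a. They are all 1 modulo 3, and among the five other exceptions only 31 is. The last of these numbers is not congruent to 31, because 3^a ∤ 4·31−7 = 117.

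Therefore 7·4^{3^{a−1}−1} is critical for its class modulo 3^a. In particular, 458752 is critical for 22 modulo 27, and 7·4²⁶ is critical for 22 modulo 81.
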